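\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PD}{\mathbb{P}_\Delta}
\newcommand{\Ds}{\Delta_{\mathrm{sing}}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\Lsp}{L^{\mathrm{sp}}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

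\begin{document}

\title[Special Lagrangian lifts of tropical curves]{Special Lagrangian lifts of tropical curves in Calabi--Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mak and Ruddat lifted admissible tropical curves to closed Lagrangians in toric Calabi--Yau threefold hypersurfaces, and they expected the lifts to have special Lagrangian representatives. We construct lifts without the admissibility hypothesis and in every dimension. We also prove that our lifts have special Lagrangian representatives, for the given holomorphic volume form and a suitable K\"ahler form in the given class. This form comes from the ambient toric variety and is not claimed to be Ricci-flat.

Applied to the tropical lines on the quintic, the result gives homologous special Lagrangian rational homology spheres in a mirror quintic whose Joyce weights add up to $2875$.
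\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An almost Calabi--Yau manifold is a K\"ahler manifold with a nowhere vanishing holomorphic volume form $\Omega$. A Lagrangian in it is special if $\Omega$ has constant phase along it. In this setting Joyce \cite{Jo} proposed to count special Lagrangian rational homology $3$-spheres with the weight $w(L)=|H_1(L,\ZZ)|$. Mirror symmetry suggests that one such count in the mirror quintic should give the number of lines on the quintic.

Mak and Ruddat \cite{MR} produced candidates for this count. They lifted a tropical curve to a closed Lagrangian whose weight is the tropical multiplicity, provided that the curve is \emph{admissible}: it must end where the amoeba of the discriminant is one-dimensional. In their example this covers $1451$ of $2785$ tropical lines. They left open whether admissibility can be removed and whether the lifts can be made special.

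Lagrangian lifts in toric varieties are due to Mikhalkin \cite{Mi} and Matessi \cite{Ma}, and Haney \cite{Ha} constructed an immersed tropical Lagrangian in the quintic. Chiu, Li and Lin \cite{CLL} obtained special Lagrangian lifts in flat $T^*T^n$ and list the case of compact Calabi--Yau manifolds as an open direction. Chiu and Lin \cite{CL} treat a different degeneration, that of collapsing K3 fibrations, and Li \cite{Li} studies the converse passage from special Lagrangians to graphs.

Our setting is as follows. Let $n\ge2$ and let $\Delta\subset\RR^{n+1}$ be a simple polytope, given by inequalities $l_r=\langle\nu_r,\cdot\rangle+a_r\ge0$ with primitive integral $\nu_r$. We assume that the toric variety $\PD$ is smooth away from its torus-fixed points. We give it the K\"ahler form $\omega$ with symplectic potential
\[
G=\tfrac12\sum_r l_r\log l_r+G_{\mathrm{sm}},
\]
where $G_{\mathrm{sm}}$ is smooth and convex. In \cite{MR}, $G_{\mathrm{sm}}=0$. Let $\pi\colon\PD\to\Delta$ be the moment map.

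Fix a finite set $A\subset\ZZ^{n+1}\setminus\{0\}$ with $\langle\nu_r,m\rangle\ge-1$ for all $r$ and all $m\in A$, and fix coefficients $\alpha_m\in\CC^*$. With $\Omega_T=\bigwedge_jd\log z_j$, consider the anticanonical pencil
\[
M_t=\Big\{1-t\sum_{m\in A}\alpha_mz^m=0\Big\}\subset\PD,\qquad
\Omega_t=\operatorname{Res}\frac{\Omega_T}{1-t\sum\alpha_mz^m}.
\]
(A constant term in the sum can be absorbed in $t$.) For a face $\sigma$, let $A_\sigma$ be the set of $m\in A$ with $\langle\nu_r,m\rangle=-1$ whenever $l_r$ vanishes on $\sigma$. Let $\Ds$ be the union of the faces of codimension at least two. We assume:
\begin{equation}\tag{S}
A_\sigma\text{ is non-empty and affinely independent for every face }\sigma\subset\Ds .
\end{equation}
This follows from the simplicity assumed in \cite{MR}, and it holds for all mirror quintics.

The amoeba of the discriminant is $\shA=\pi(M_t)\cap\Ds$. Its \emph{thick part} $\shA^+$ is its intersection with the closed faces $\sigma\subset\Ds$ that have $|A_\sigma|\ge3$. The amoeba contains a codimension two spine $\Sigma$, which agrees with $\shA$ outside $\shA^+$, and our tropical curves end on $\Sigma$ (Section \ref{s:trop}). We write $\shA_\gamma$ for the union of the connected components of $\shA^+$ that meet $\gamma$, and $W_\epsilon$ for the $\epsilon$-neighbourhood in $\Delta$.

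\begin{theorem}\label{t:main}
Let $\gamma$ be a tropical curve in $(\partial\Delta,\Sigma)$ and let $\epsilon>0$. For all sufficiently small $t\ne0$ there is a closed embedded Lagrangian $L\subset(M_t,\omega)$ with the following properties.
\begin{enumerate}
\item $L$ is diffeomorphic to the Lagrangian lift of $\gamma$. In particular, $w(L)=\mult(\gamma)$ whenever the multiplicity is defined.
\item $\pi(L)\subset W_\epsilon(\gamma\cup\shA_\gamma)$.
\item There are a torus-invariant K\"ahler form $\omega_t$ on $\PD$, cohomologous to $\omega$, and a symplectomorphism $\varphi\colon(M_t,\omega)\to(M_t,\omega_t)$, smoothly isotopic to the identity, such that $\varphi(L)$ is Hamiltonian isotopic to an embedded special Lagrangian $\Lsp$ in $(M_t,\omega_t,\Omega_t)$. The image of $\Lsp$ under the moment map of $\omega_t$ is within Hausdorff distance $\epsilon$ of $\gamma$.
\end{enumerate}
Given finitely many tropical curves, disjoint or not, one can use the same $\omega_t$ and $\varphi$ for all of them.
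\end{theorem}

\begin{remark}
An admissible curve has $\shA_\gamma=\emptyset$. So for $n=3$ and admissible $\gamma$, parts (1) and (2) are \cite[Theorem 1.1]{MR}. For the other curves, Proposition \ref{p:sharp} shows that the cylinder over an edge ending in $\shA^+$ cannot be closed up near $\gamma$. Thus the term $\shA_\gamma$ in (2) cannot be omitted.
\end{remark}

\begin{remark}
We do not prove the existence of special Lagrangian representatives for the Ricci-flat metric. Our argument needs an explicit description of the metric along the discriminant, and it obtains one by choosing $\omega_t$.
\end{remark}

\begin{proof}[Sketch of proof of Theorem \ref{t:main}]
We first prove (3). We add $\lambda H$ to the potential, where $H$ is a carefully chosen convex function and $\lambda$ is proportional to $\log(1/|t|)$. Rays of this kind make amoebas thin, as in \cite{BFMN}. Along $\gamma$, the hypersurface is then exponentially close in $\lambda$ to one of three models with large torus symmetry, while its geometry degenerates only polynomially. At this scale all ends of $\gamma$ look admissible.

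Each model contains explicit special Lagrangians. For edges and trivalent vertices we use those of \cite{CLL}, together with their phase balancing condition. For the ends we use invariant solid tori. A closed curve imposes one more phase condition than there are parameters, and we meet it by varying the common phase. The glued Lagrangian is then perturbed to a special one. The volume form is exponentially small on the solid tori, so the linear estimate needs a barrier there. Finally we return to $\omega$ by symplectic parallel transport, and we show that this moves points appreciably only near $\shA^+$.
\end{proof}

\subsubsection*{Application to the mirror quintic}
The computer search in \cite[\S2.5]{MR} found $2695$ rigid tropical lines of multiplicity one and $90$ of multiplicity two. Taking this list as input, we obtain the following.

\begin{corollary}\label{c:quintic}
Let $\Delta$ be the polytope of \cite[\S\S2.4--2.5]{MR}, with a sufficiently large constant added to all $a_r$. For small $t\ne0$, the mirror quintic $M_t$ has a K\"ahler form in the class of $\omega$ for which there are $2785$ distinct embedded special Lagrangian rational homology spheres. They represent a single class in $H_3(M_t,\QQ)$, and their weights add up to $2875$.
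\end{corollary}

We do not show that the class contains no other special Lagrangians.

\subsubsection*{Structure of the paper}
Section \ref{s:trop} introduces tropical curves and deduces the corollary. Section \ref{s:toric} constructs the K\"ahler structures, and Section \ref{s:setup} the model hypersurface. The Lagrangian is built away from the discriminant in Section \ref{s:away} and near it in Section \ref{s:near}. Section \ref{s:perturb} makes it special and concludes the proof.

\section{Tropical curves and the lines on the quintic}\label{s:trop}

\subsection{The spine and the affine structure}
Let $x$ lie in the interior of a face $\sigma\subset\Ds$, and let $m\in A_\sigma$. The ratio $|\alpha_{m'}z^{m'}/\alpha_mz^m|$ is a continuous function on $\Delta$ near $x$. It is smooth and positive if $m'\in A_\sigma$, and it vanishes at $x$ otherwise. We call $m$ \emph{dominant} at $x$ if all these ratios are at most $1$ at $x$. An exponent that is dominant at points arbitrarily close to $x$ is dominant at $x$.

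The \emph{spine} $\Sigma$ is the set of points of $\Ds$ with more than one dominant exponent. By (S), $A_\sigma$ is linearly independent, so the arguments of its monomials can be prescribed independently. Hence $x\notin\shA$ if and only if one of these monomials has modulus larger than the sum of the moduli of the others. It follows that $\Sigma\subset\shA$, with equality outside $\shA^+$.

We give $\partial\Delta\setminus\Sigma$ an integral affine structure. The charts are the interiors of the facets and, near a point of $\Ds$ with unique dominant exponent $m$, the projection to $\RR^{n+1}/\RR m$. Outside $\shA$ this is the structure of \cite{Gr} that is used in \cite{MR}.

\begin{definition}
A \emph{tropical curve} is a finite connected graph $\gamma\subset\partial\Delta$, with univalent vertices (\emph{ends}) and trivalent vertices, such that:
\begin{enumerate}
\item $\gamma\cap\Sigma$ is the set of ends, and the edges are straight with rational direction;
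\item at a trivalent vertex, the primitive outgoing directions add up to zero and span a saturated lattice of rank two;
\item each end $x$ lies in the interior of a face $\tau$ of codimension two and has exactly two dominant exponents $m,m'$. The vector $m'-m$ is primitive, and near $x$ the curve is $\{x-s(m'-m): s\ge0\}$.
\end{enumerate}
\end{definition}

By convexity of $G$, the exponent $m$ in (3) is the dominant one on the adjacent edge. The vector $m'-m$ generates the image of the local monodromy minus the identity. So this is the definition of \cite[\S2.2]{MR} with the spine in place of the amoeba. A thin discriminant is needed to make sense of the monodromy condition at a non-admissible end, and the computer search in \cite{MR} also uses one.

\subsection{The Lagrangian lift}
For an edge $e$, let $T_e\cong T^{n-1}$ be the annihilator of its direction in the cotangent torus. The \emph{Lagrangian lift} of $\gamma$ is the closed manifold glued from the following pieces \cite[\S2.6]{MR}. Over an edge we take $e\times T_e$. At a trivalent vertex we take a pair of pants times the common annihilator $T^{n-2}$ of the three directions. At an end in $\tau=\{l_1=l_2=0\}$ we take $D^2\times T^{n-2}$ with meridian $\nu_1-\nu_2$.

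By \cite[\S2.7]{MR}, the torsion subgroup of the first homology of the lift has order $\mult(\gamma)$ whenever this is defined. For a rigid tree and $n=3$, the lift is a rational homology sphere. These facts concern only the topology of the lift.

\subsection{Ends in the thick part}
Write $\Delta^\circ$ for the interior of $\Delta$.

\begin{proposition}\label{p:sharp}
Let $\tau$ be a face of codimension two with $|A_\tau|\ge3$, and let $m\ne m'$ be in $A_\tau$. Let $I$ be a compact segment in the interior of $\tau$ on which $m$ is dominant. Then $I$ has a neighbourhood $O\subset\Delta$ with the following property for all $t\ne0$. If a cycle in $M_t$ is homologous in $\pi^{-1}(O\cap\Delta^\circ)$ to an orbit of the torus $\{m,m'\}^\perp$, then it does not bound in $M_t\cap\pi^{-1}(O)$.
\end{proposition}

This applies to a final segment of an edge $e$, with $\{m,m'\}^\perp=T_e$. It does not matter whether the edge stops on the boundary of $\shA$ or on the spine.

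\begin{proof}
Write $A_\tau=\{m,m',m_1,\dots,m_k\}$. Let $w,w_1,\dots,w_k$ be the terms of exponents $m',m_1,\dots,m_k$ divided by $\alpha_mz^m$. Choose lattice vectors $v_1,\dots,v_{n-2}$ that complete $m'-m$ to a basis of the tangent space of $\tau$, with $v_j=m_j-m$ for $j\le k$. Let $Z_1$ be a coordinate defining one of the two divisors through $\pi^{-1}(\tau)$. Let $b\ge0$ be a non-zero bump function of $(\arg w_1,\dots,\arg w_k)$, supported where all $|\arg w_j|<\pi/4$. The form
\[
b\;d\arg Z_1\wedge d\arg z^{v_1}\wedge\dots\wedge d\arg z^{v_{n-2}}
\]
is closed and smooth away from $\{Z_1=0\}$, and its integral over an orbit of $\{m,m'\}^\perp$ is non-zero.

Over $I$ we have $|w|\le1$, so $\Re(1+w+\sum w_j)>0$ on the support of $b$. For small $O$, the set $M_t\cap\{Z_1=0\}$ therefore misses this support. Hence the form is smooth on $M_t\cap\pi^{-1}(O)$, and Stokes' theorem gives the claim.
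\end{proof}

\subsection{The 2875 lines}
For the mirror quintic, $A=\{m_0,\dots,m_4\}$ with $\sum m_i=0$, and the $\nu_r$ are all boundary lattice points of the polar simplex. Put $n_{ri}=\langle\nu_r,m_i\rangle+1\ge0$. Take $G_{\mathrm{sm}}=0$ and replace each $a_r$ by $a_r+R$.

\begin{lemma}\label{l:lines}
For large $R$, each of the $2785$ lines of \cite{MR} defines a tropical curve in $(\partial\Delta,\Sigma)$.
\end{lemma}

\begin{proof}
By symmetry, consider a line in $\RR^4/\RR m_0$. Within bounded distance of $Rm_0$, the boundary $\partial\Delta$ is a graph over this space, and $\Ds$ projects to the tropical quintic surface defined by the $a_r$ with $n_{r0}=0$. This picture does not depend on $R$. The $j$-th leg of the line eventually runs in the interior of a two-cell of the surface. Its lift is $p_j+s(m_j-m_0)$ with $p_j=Rm_0+O(1)$, and along it
\[
l_r=(R-s)n_{r0}+sn_{rj}+O(1).
\]
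For fixed $\epsilon_0>0$ and $0\le s\le(1-\epsilon_0)R$, it stays in the interior of one two-face.

Since $\sum_rn_{ri}$ is independent of $i$, we have
\[
2\log|z^{m_i}/z^{m_0}|=\sum_r(n_{ri}-n_{r0})\log(l_r/R).
\]
On the part of the line under consideration, every term is bounded above as $R\to\infty$. The term with $n_{ri}=5$ tends to $-\infty$ on the bounded part of the line, and also on the $j$-th leg if $i\ne j$. For $i=j$ and $s=(1-\epsilon_0)R$, the sum is arbitrarily large once $\epsilon_0$ is small and $R$ is large, because of the terms with $n_{rj}=0<n_{r0}$. So $m_0$ is the only dominant exponent until the $j$-th leg reaches a point where exactly $m_0$ and $m_j$ are dominant. We end the leg there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:quintic}]
Apply Theorem \ref{t:main} to these curves, with $\epsilon$ less than half of their mutual Hausdorff distances. We obtain distinct special Lagrangian rational homology spheres of total weight $2695+2\cdot90=2875$.

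Their homology classes are constant as $t$ moves along a ray, since the construction below is continuous along rays. By Lemma \ref{l:period}, with suitable orientations any two of them have periods differing by $o(1)$. The period of a non-zero class in $H_3(M_t,\QQ)$ has the form $P(\log t)+o(1)$ for a non-zero polynomial $P$ \cite{COGP}. Hence the classes agree.
\end{proof}

\section{Toric geometry in symplectic coordinates}\label{s:toric}

We use coordinates $(p,q)$ with $\omega=dp\wedge dq$, and $Z_r=\sqrt{2l_r}\,e^{iq_r}$ normal to the toric divisors. At orbifold points we work in uniformizing charts. The vector field generating the action of $\nu$ is written $\partial_\nu$.

Let $G'$ be a function such that $G'-G$ is smooth on $\Delta$ and $\Hess G'$ is at least a positive multiple of $\Hess G$. By \cite{Abr}, it defines a complex structure compatible with $\omega$. Its monomials and its metric are
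\[
z^m=e^{\langle m,\nabla G'\rangle+i\langle m,q\rangle},\qquad \Hess G'(dp,dp)+(\Hess G')^{-1}(dq,dq).
\]
Matching monomials identifies this with the original toric variety, and turns $\omega$ into another invariant K\"ahler form in the same class. We keep $\omega$ fixed and vary the complex structure.

\subsection{The stretching function}
The first lemma absorbs the moduli of the coefficients.

\begin{lemma}\label{l:h}
There is a smooth convex function $h$ such that the functions $h_m=\langle m,\nabla h\rangle-\log|\alpha_m|$ have the following property. Each $x\in\Ds$ has a neighbourhood on which $h_m\ge h_{m'}$ for all $m$ dominant at $x$ and all $m'\in A$.
\end{lemma}

\begin{proof}
For a face $\tau=\{l_r=l_s=0\}$ of codimension two, (S) gives a linear function taking the value $\log|\alpha_m|$ at each $m\in A_\tau$. Subtract $R(l_r+l_s)$ from it and call the result $k_\tau$. For large $R$, the quantity $\langle m,\nabla k_\tau\rangle-\log|\alpha_m|$ equals $2R$ on $A_\tau$ and is smaller on the rest of $A$.

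Let $h$ be a regularized maximum of the $k_\tau$. Its gradient is a convex combination of the gradients of those $k_\tau$ that are within $1$ of the maximum. On $\Ds$ the maximum is bounded below independently of $R$. So if $k_\tau$ contributes near $x\in\Ds$, then $x$ is at distance $O(1/R)$ from $\tau$. For large $R$ this forces all exponents dominant at $x$ to lie in $A_\tau$.
\end{proof}

Fix a smooth function $b$ on $[0,\infty)$ with $b'>0$ and $b(s)=\log s$ for $s\ge1$. For small $\eta>0$, let $\beta$ be a primitive of $\frac12(1+\log\eta+b(l/\eta))$. Thus $\beta'$ is the derivative of $\frac12l\log l$ for $l\ge\eta$. Put
\[
H=\sum_r\beta(l_r)+G_{\mathrm{sm}}+h,\qquad \phi_m=\langle m,\nabla H\rangle,\qquad K=\tfrac34\log(1/\eta).
\]
The function $H$ is smooth with positive definite Hessian on all of $\Delta$. Uniformly in $\eta$,
\begin{equation}\label{e:phi}
\phi_m=\tfrac12\sum_r\langle\nu_r,m\rangle\log\max(l_r,\eta)+O(1).
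\end{equation}

\begin{lemma}\label{l:dom}
Let $x$ lie in the interior of a face $\sigma\subset\Ds$, and let $m$ be dominant at $x$. On a neighbourhood of $x$ independent of $\eta$, the following hold for all small $\eta$.
\begin{enumerate}
\item If $m'\in A_\sigma$, then $\phi_{m'}-\phi_m\le\log|\alpha_{m'}z^{m'}/\alpha_mz^m|$, where the monomials are those of $G$. Equality holds if $m'$ is also dominant at $x$.
\item If $m'\notin A_\sigma$, then $\phi_{m'}-\phi_m\le-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), only those $l_r$ enter that do not vanish at $x$. They exceed $\eta$ near $x$, so the left side minus the right side is $h_{m'}-h_m$. Part (2) follows from \eqref{e:phi}.
\end{proof}

\subsection{A neighbourhood of the tropical curve}\label{ss:nbhd}
The set $\gamma\cap\Ds$ has finitely many components. On each of them a single exponent $m$ is dominant, apart from the ties at the ends. For the $j$-th component choose a small neighbourhood $\gamma_j$ in $\gamma$, containing no further vertices, and a thin neighbourhood $B_j$ of $\gamma_j$ in $\partial\Delta$. Put
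\[
U_j=\{\bar p-\rho m:\ \bar p\in B_j,\ 0\le\rho\le\rho_0\}.
\]
We identify $\bar p$ with the class of $p$ modulo $m$. We take the $U_j$ disjoint and so small that every facet meeting $U_j$ has $\langle\nu_r,m\rangle=-1$. Let $U_0$ be a neighbourhood of the rest of $\gamma$ whose closure misses $\Ds$. We let it overlap $U_j$ in tubes around short segments at $\partial\gamma_j$. The union $U$ of all these sets can be taken as close to $\gamma$ as we like.

At an end $x$ with exponents $m,m'$, put
\[
v=m'-m,\qquad \psi=\phi_{m'}-\phi_m,\qquad W=x+\RR v+\RR m .
\]
Let $E\subset U_j$ be the part over a small neighbourhood of $x$. We choose it to meet only the two facets through $x$, to avoid $U_0$, and to lie over no trivalent vertex. By Lemma \ref{l:dom}, $\psi$ is independent of $\eta$ on $E$, vanishes at $x$, and increases in the direction $v$. Choose $c>0$ small and then $\rho_0\ll c$. Then $(\psi,\rho)$ are coordinates on $W\cap E$, and their range contains $[-5c,0]\times[0,\rho_0]$.

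By \eqref{e:phi}, Lemma \ref{l:dom} and compactness, we can make these choices independently of $\eta$ so that the following hold for all small $\eta$.
\begin{enumerate}
\item[(i)] On $U_0$ we have $\phi_{m''}<K-1$ for all $m''\in A$.
\item[(ii)] On $U_j$ we have $\phi_m<K-1$ where $\rho=\rho_0$, and $\phi_m>K+1$ on $\Ds$.
\item[(iii)] On $U_j$ we have $\phi_{m''}\le\phi_m-c$ for all $m''\ne m$, except for $m''=m'$ on $E\cap\{\psi>-c\}$.
\end{enumerate}
Indeed, $K$ lies between the values $\frac12\log(1/\eta)$ and $\log(1/\eta)$, which come from one and from two vanishing $l_r$. From now on $\eta$ is fixed.

For a trivalent vertex $x$, put $x^*=x$ if $x\notin\Ds$. Otherwise let $x^*$ be the point $x-\rho m$ with $\phi_m=K$, which is in $\Delta^\circ$ by (ii). In a small ball about $x^*$, use a cutoff function to replace $H$ by its Taylor polynomial of degree two. Do the same for $G$, leaving the term $\frac12l_r\log l_r$ unchanged if $x^*$ lies on the $r$-th facet.

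These changes are $C^2$-small and are supported away from $\Ds$ and from the sets $E$. So they preserve convexity and (i)--(iii). We keep the name $H$, call the modified potential $\tilde G$, and put
\[
G_\lambda=\tilde G+\lambda H .
\]
For finitely many curves, we take one $\eta$ and make the modification at all their vertices. Nothing else in $G_\lambda$ depends on $\gamma$.

\subsection{Moderate geometry}
Fix a metric on $\PD$. We call a tensor depending on $\lambda$ \emph{moderate} if each of its $C^k$-norms is $O(\lambda^N)$ for some $N$. We call it \emph{negligible} if each $C^k$-norm is $O(\lambda^{-N})$ for every $N$. A submanifold is \emph{moderate} if, for some $N$, its intersection with every ball of radius $\lambda^{-N}$ centred on it is a single moderate graph over its tangent plane. A closed connected moderate submanifold has polynomially bounded volume and diameter.

Below, $\lambda$ is large. The letters $N$, $C$ and $c'$ denote positive constants that may change from line to line and do not depend on $\lambda$ or $t$.

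Let $\xi_m$ be the term $\alpha_mz^m$ formed with $\tilde G$. The terms of the pencil for $G_\lambda$ are
\[
X_m=t\,\xi_m\,e^{\lambda\phi_m}.
\]
We write $M^\lambda_t=\{\sum X_m=1\}$. As a complex manifold with volume form, it is $(M_t,\Omega_t)$. On $E$, Lemma \ref{l:dom} shows that $w=X_{m'}/X_m$ satisfies
\begin{equation}\label{e:w}
\log|w|=(1+\lambda)\psi .
\end{equation}

\begin{lemma}\label{l:moderate}
The complex structure, the metric and the inverse metric of $G_\lambda$ are moderate. Near a point where all facets have $\langle\nu_r,m\rangle=-1$, the form $\xi_m^{-1}\Omega_T$ is moderate and has norm at least $\lambda^{-N}$.
\end{lemma}

\begin{proof}
Let $z_j$ be toric coordinates for $\tilde G$ in a corner chart. The $(1,0)$-forms for $G_\lambda$ are spanned by $dz_j+\lambda z_j\,d(\partial H/\partial p_j)$. The real determinant of this coframe relative to $(dz_j)$ is $\det\Hess G_\lambda/\det\Hess\tilde G\ge1$. So the coframe and its inverse are moderate. Its top wedge is $\xi_m^{-1}\Omega_T$ up to a fixed unit.
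\end{proof}

\section{Geometric setup}\label{s:setup}

\subsection{Parallel transport}
The following is standard. Compare \cite{Do}, and the gradient flow of \cite{Ru}.

\begin{lemma}\label{l:transport}
Let $F_s$ be a smooth family of complex functions on a K\"ahler manifold, with $dF_s\ne0$ and $|\bar\partial F_s|\le\frac12|\partial F_s|$ on $Y_s=\{F_s=0\}$. Then $Y_s$ is symplectic. There is a unique vector field $V$ along $Y_s$ that is $\omega$-orthogonal to $Y_s$ and has $dF_s(V)=-\partial_sF_s$. It satisfies $|V|\le C|\partial_sF_s|/|dF_s|$. Its flow is symplectic where defined, and the trace of a loop has zero area.
\end{lemma}

\begin{proof}
The Poisson bracket of $\Re F_s$ and $\Im F_s$ is a non-zero multiple of $|\partial F_s|^2-|\bar\partial F_s|^2$. Solve for $V$ in the span of their Hamiltonian vector fields. The last two claims hold because $\iota_V\omega$ vanishes on $Y_s$.
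\end{proof}

The field $V$ depends only on the family $Y_s$, so the lemma applies to sections of line bundles.

\begin{lemma}\label{l:pencil}
Let $G^\mu$, $\mu\in[0,1]$, be a smooth family of potentials. Near a point over the interior of a face $\sigma$ of codimension $k\ge1$, choose $m\in A_\sigma$ and let $\Pi=(\alpha_mz^m)^{-1}$, formed with $G$. Write the equation of the pencil for $G^\mu$ as $F=\Pi-tg_\mu$, with $g_\mu$ smooth. Then, for small $t\ne0$,
\[
|dF|\ge c'(|t|+|d\Pi|)\quad\text{and}\quad|d\Pi|\ge c'|\Pi|^{1-1/k}\qquad\text{on }\{F=0\}.
\]
Here the constants depend on the family. In particular, $M_t$ is smooth for small $t\neq0$.
\end{lemma}

\begin{proof}
The function $\Pi$ is $Z_1\cdots Z_k$ times a unit, which gives the second inequality. Since $|dF|\ge|d\Pi|-C|t|$, it remains to show $|dF|\ge c'|t|$. By compactness, it suffices to do so near a given point and a given $\mu$.

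If $k=1$, or if $g_\mu\ne0$ at the point, then $|d\Pi|\gg|t|$. Otherwise $A_\sigma$ contains some $m'\ne m$. By (S), there is $\nu$ that pairs to $1$ with $m'$ and to $0$ with the rest of $A_\sigma$. Then $\partial_\nu F=-t\,\partial_\nu g_\mu$, and $\partial_\nu g_\mu\ne0$ at the point. Finally, $g_\mu\neq0$ at torus-fixed points, so $M_t$ avoids them.
\end{proof}

\subsection{The model hypersurface}
We now cut off small monomials, as in tropical localization \cite{Mi2,Abo}. On $U_j$, let $\chi(\bar p)\in[0,1]$ equal $1$ outside $U_0$ and fall to $0$ across the overlaps with $U_0$. On $E$, let $\chi'(\psi)\in[0,1]$ equal $1$ for $\psi\ge-c$ and $0$ for $\psi\le-2c$. Put $\chi'=0$ elsewhere. Define
\[
F_0=\begin{cases}1-\chi X_m-\chi'X_{m'}&\text{over }U_j,\\ 1&\text{over the rest of }U_0,\end{cases}
\qquad F_1=1-\sum_{m''\in A}X_{m''},
\]
and $F_s=(1-s)F_0+sF_1$. We regard these as anticanonical sections, so the zero set of $1$ is the toric boundary. The \emph{model hypersurface} is $Y=\{F_0=0\}$. Over $E$ we only consider the region $|w|<2$.

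We normalize the equations locally. Over $U_0$, choose $m$ with $\langle\nu_r,m\rangle=-1$ for the nearby facet, and put $\hat F_s=\xi_m^{-1}F_s$. Over $U_j\setminus U_0$, put $a=te^{\lambda\phi_m}$ and
\[
\hat F_s=\frac{\xi_m^{-1}F_s}{1+|a|}=\frac{\xi_m^{-1}-af_s}{1+|a|}=\frac{a}{1+|a|}\,(X_m^{-1}-f_s).
\]
Here $f_0=1+\chi'w$, the function $f_1$ is holomorphic, and $f_1-f_0$ is negligible by (iii).

\begin{lemma}\label{l:model}
Let $0<|t|\le e^{-\lambda K}$. For every $N$, uniformly in $t$ and $s$,
\[
|\bar\partial\hat F_s|+|\partial_s\hat F_s|=O(\lambda^{-N})\,|d\hat F_s|\quad\text{and}\quad d\hat F_s\neq0\qquad\text{on }\{\hat F_s=0\}.
\]
If $|t|=e^{-\lambda K}$, then moreover $\hat F_s$ is moderate, $\partial_s\hat F_s$ is negligible, and $|d\hat F_s|\ge c'$ on the zero set.
\end{lemma}

\begin{proof}
Over $U_0$, (i) shows that $\hat F_s-\xi_m^{-1}$ is negligible. The fixed function $\xi_m^{-1}$ vanishes transversally along the divisor, and $\bar\partial\xi_m^{-1}=\lambda\xi_m^{-1}\bar\partial\phi_m$. All claims follow there.

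Over $U_j\setminus U_0$, on the zero set, both $\bar\partial\hat F_s$ and $\partial_s\hat F_s$ are $a/(1+|a|)$ times negligible quantities. Up to a negligible error,
\[
\partial_\nu(X_m^{-1}-f_s)=-i\langle\nu,m\rangle X_m^{-1}-i\langle\nu,v\rangle\chi'w .
\]
On the zero set we have $|X_m^{-1}|+|\chi'w|\ge\frac12$, and $m,v$ are independent. Hence $|d\hat F_s|\ge c'|a|/(1+|a|)$, which proves the first claim.

Now let $|t|=e^{-\lambda K}$. The functions $1/(1+|a|)$, $a/(1+|a|)$ and $f_s$ are moderate, so $\hat F_s$ is moderate. It remains to bound $|d\hat F_s|$ from below where $|a|\le1$. There $\phi_m\le K$, so by (ii) we are at a definite distance from $\Ds$. Let $r$ label a facet containing $\bar p$. Then
\[
|\partial_{\nu_r}\xi_m^{-1}|=|\xi_m^{-1}|\ge c'\sqrt{l_r},\qquad|\partial_{\nu_r}|\le C\sqrt{l_r},\qquad\partial_{\nu_r}f_0=0 .
\]
This gives $|d\hat F_s|\ge c'$.
\end{proof}

Near each point, $\hat F_0$ is negligibly close to the normalized equation of one of three holomorphic \emph{reference hypersurfaces}:
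\[
\text{a toric divisor},\qquad\{X_m=1\},\qquad\{X_m+X_{m'}=1\}.
\]
On each of these the residue form is
\begin{equation}\label{e:res}
\pm\,d\log z^{v_1}\wedge\dots\wedge d\log z^{v_n}.
\end{equation}
In the first case the $v_i$ are a basis of the lattice of the facet. In the other two they complete $m$ to a lattice basis, with $v_1=m'-m$ in the third case.

\section{Away from the discriminant}\label{s:away}

Unless we say otherwise, $|t|=e^{-\lambda K}$ from now on.

\subsection{A torus fibration}
Let $B$ be the set of base points $\bar p\in U\cap\partial\Delta$ over which $\chi'$ vanishes identically. Let $Y^\circ$ be the part of $Y$ over $B$.

\begin{lemma}\label{l:fibration}
For $0<|t|\le e^{-\lambda K}$, the map $\bar p\colon Y^\circ\to B$ is a Lagrangian torus fibration that induces the given affine structure. For $|t|=e^{-\lambda K}$, its action-angle coordinates are moderate and have moderate inverse.
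\end{lemma}

\begin{proof}
Where $F_0=1$, this is the toric fibration of a divisor. Over $U_j$ the equation is $X_m^{-1}=\chi(\bar p)$. Along the segment $\bar p-\rho m$, the function $|X_m^{-1}|$ increases strictly from $0$ to a value greater than $2$, by convexity and (ii). So the fibre over $\bar p$ is one orbit of the torus $m^\perp$. The angle $\langle m,q\rangle$ is constant where $\chi\neq0$, hence $\omega=d\bar p\wedge dq$.

For $|t|=e^{-\lambda K}$, the hypersurface $Y$ is moderate by Lemma \ref{l:model}. Over $U_j\setminus U_0$ we have $|a|=|\xi_m^{-1}|\le C$ on $Y^\circ$. By (ii), $Y^\circ$ therefore stays at a definite distance from $\Ds$. There $\bar p$, and $\langle v,q\rangle$ for $v$ tangent to the nearby facet, are fixed smooth functions. They are Darboux coordinates on $Y^\circ$, so their Jacobian is at least $\lambda^{-N}$.
\end{proof}

\subsection{Edges}
Orient an edge $e$ and let $v$ be its primitive direction. On $Y^\circ|_e$ put $\vartheta=d\log z^v$. Over $U_0$ we represent $v$ by a vector tangent to the facet. Where $X_m=1$ any representative modulo $m$ gives the same form. So $\vartheta$ is a well-defined closed form on the cylinder $(Y^\circ|_e)/T_e$.

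Its real part is pulled back from $e$. Let $\dot p$ be the velocity of $\pi(Y^\circ|_e)$ when $\bar p$ moves with velocity $v$. Where $X_m=1$ we have $\Hess G_\lambda(m,\dot p)=0$, so the density of $\Re\vartheta$ is $\Hess G_\lambda(\dot p,\dot p)$. Over $U_0$ it is $\Hess G_\lambda(v,v)$ up to a negligible error. In both cases it is at least $c'\lambda$.

For $|\kappa|\le1$, a \emph{$\kappa$-cylinder} is the preimage of an integral curve of
\[
\Im\vartheta=\kappa\Re\vartheta .
\]
It is a union of $T_e$-orbits in a level set of the moment map of $T_e$, so it is Lagrangian. It is moderate by Lemma \ref{l:fibration}. The same equations in a reference hypersurface define a Lagrangian on which \eqref{e:res} is $\pm i^{n-1}\vartheta$ times the Haar form of $T_e$. This Lagrangian is special, of phase
\begin{equation}\label{e:phase}
\theta_\kappa=\arg\big(i^{n-1}(1+i\kappa)\big)\pmod\pi .
\end{equation}

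\subsection{Trivalent vertices}\label{ss:vertex}
The model here is the one of \cite[\S2]{CLL}. Take integral affine coordinates $p_1,\dots,p_n$ centred at the vertex $x$, in which the outgoing directions are $-e_1$, $-e_2$ and $e_1+e_2$. Write the corresponding logarithmic coordinates as $u_j+iq_j$, normalized by $u(x)=0$.

Over a fixed neighbourhood of $x$, the hypersurface $Y$ is a reference hypersurface and lies over the ball about $x^*$ where we made the potential quadratic. Hence $u=Qp$, for a constant symmetric matrix $Q$ with eigenvalues comparable to $\lambda$. Put
\begin{gather*}
\tilde q=q-\kappa u,\qquad R^2=(1+\kappa^2)(Q_{11}Q_{22}-Q_{12}^2),\quad R>0,\\
\zeta_1=Rp_1+i(\tilde q_2-\theta_2),\qquad\zeta_2=Rp_2-i(\tilde q_1-\theta_1),
\end{gather*}
where $\theta_1,\theta_2$ are constants. Define
\[
P=\{p_3=\dots=p_n=0,\ e^{\zeta_1}+e^{\zeta_2}=1\}.
\]
This is a pair of pants times $T^{n-2}$. The imaginary and real parts of $d\zeta_1\wedge d\zeta_2|_P=0$ are
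\[
dp_1\wedge d\tilde q_1+dp_2\wedge d\tilde q_2=0,\qquad d\tilde q_1\wedge d\tilde q_2=(1+\kappa^2)\,du_1\wedge du_2 .
\]
Since $Q$ is symmetric, the first equation says that $P$ is Lagrangian. By the second, \eqref{e:res} restricts to
\begin{equation}\label{e:pants}
\pm\,i^{n-1}(1+i\kappa)\,\big(2\kappa\,du_1\wedge du_2+du_1\wedge d\tilde q_2+d\tilde q_1\wedge du_2\big)\wedge dq_3\wedge\dots\wedge dq_n .
\end{equation}
So $P$ is special of phase $\theta_\kappa$.

The three ends of $P$ are asymptotic to the $\kappa$-cylinders $\tilde q_1=\theta_1$, $\tilde q_2=\theta_2$ and $\tilde q_1+\tilde q_2=\theta_1+\theta_2+\pi$ over the three edges. Thus three $\kappa$-cylinders occur as asymptotes exactly when
\begin{equation}\label{e:balance}
\arg z^{v_1}+\arg z^{v_2}+\arg z^{v_3}=\pi\quad\text{over }x .
\end{equation}
Here the $v_i$ are the outgoing directions, represented by vectors with sum zero, and each argument is taken on its own cylinder.

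At distance $r$ from $x$, each end is the graph over its cylinder of a closed one-form of size $O(e^{-c'\lambda r})$. Its periods are independent of $r$, hence zero. We cut off a decaying primitive at a small fixed distance from $x$. This changes $P$ negligibly and gives a moderate Lagrangian that agrees with the three cylinders further out.

\section{Near the discriminant}\label{s:near}

\subsection{The solid torus}
At an end, with the notation of Section \ref{ss:nbhd}, let $D\subset Y$ be given by
\begin{equation}\label{e:cap}
p\in W,\qquad w=-e^{-(1+i\kappa)y},\qquad X_m^{-1}=1+\chi'w,\qquad 0\le y\le4c(1+\lambda).
\end{equation}
By \eqref{e:w} we have $\psi=-y/(1+\lambda)$ on $D$, so $\chi'$ is a function of $y$.

\begin{lemma}\label{l:cap}
For $0<|t|\le e^{-\lambda K}$, the set $D$ is a Lagrangian $D^2\times T^{n-2}$ with meridian $\nu_1-\nu_2$. It is a $\kappa$-cylinder where $\psi\le-3c$. Where $\chi'=1$, it is special of phase $\theta_\kappa$ in $\{X_m+X_{m'}=1\}$. For $|t|=e^{-\lambda K}$ it is moderate.
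\end{lemma}

\begin{proof}
Parametrize a level curve of $\psi$ in $W$ by $\rho$. Along it, $\log|X_m^{-1}|$ has derivative $\Hess G_\lambda(\dot p,\dot p)>0$. By (ii), $|X_m^{-1}|$ therefore increases from $0$ to a value greater than $2$. So each $y>0$ gives exactly one orbit of $T_e=\{m,v\}^\perp$. As for the edges, $D\cap\{y>0\}$ is Lagrangian, and \eqref{e:res} gives the phase.

Choose the angles so that $X_m^{-1}=\Gamma(p)Z_1Z_2$, where $\Gamma$ is smooth and non-zero with constant argument. On $W$ we have $|Z_1|^2=|Z_2|^2=2\rho$. Write $1-e^{-(1+i\kappa)y}=y\,\Xi(y)$, so that $\Xi(0)=1+i\kappa$. Near $y=0$, the third equation in \eqref{e:cap} becomes
\[
y\,|\Xi(y)|=2\rho\,|\Gamma|,\qquad Z_2=\bar Z_1\,e^{i\arg(\Xi(y)/\Gamma)} .
\]
By the implicit function theorem, $y$ is a smooth function of $\rho=\frac12|Z_1|^2$ with positive derivative at $0$. So $D$ is a smooth graph over $Z_1$ and the remaining $n-2$ angles. The circle that collapses is $\nu_1-\nu_2$.

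Now let $|t|=e^{-\lambda K}$. By (ii), there is a fixed $\rho_1>0$ such that $\phi_m\ge K+\frac12$ on $W\cap E\cap\{\rho\le\rho_1\}$. There $\Gamma$ is negligible, hence so is $y(\rho)$, and the graph is moderate.

Where $\rho\ge\rho_1$, the functions $\log|w|$ and $\log|X_m^{-1}|$ are moderate coordinates on $W\cap E$ with moderate inverse. Consider the curve $y\mapsto(\log w,\log(1+\chi'w))$, parametrized by $\log y$ for $y\le1$ and by $y$ for $y\ge1$. All its derivatives are bounded and its speed is bounded below. It is a graph over $\log|X_m^{-1}|$ for small $y$, and over $\log|w|$ otherwise. So this part is moderate too.
\end{proof}

\subsection{Assembling the pieces}
Put $\ell_e=\int_e\Re\vartheta$. At an end we continue $\vartheta=\pm d\log w$ along $D$ up to $y=0$. Then $\ell_e\ge c'\lambda$, and $\ell_e$ does not depend on $\kappa$. Let $\ell=\sum_e\ell_e$.

\begin{proposition}\label{p:assemble}
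There is $\kappa$ with $\kappa\ell\in(-\pi,\pi]$ for which the pieces above glue to a closed moderate Lagrangian $L'\subset Y$. It is diffeomorphic to the lift of $\gamma$. Near each of its points, it is negligibly close to a special Lagrangian of phase $\theta_\kappa$ in a reference hypersurface.
\end{proposition}

\begin{proof}
A $\kappa$-cylinder over $e$ is determined by the value $\theta_e\in\RR/2\pi\ZZ$ of $\arg z^v$ at the initial point of $e$. At the terminal point this value is $\theta_e+\kappa\ell_e$, up to a constant that comes from changing the representative of $v$. At a trivalent vertex we need \eqref{e:balance}, and at an end we need $\arg w=\pi$. Both conditions have the form
\[
\sum_{e\text{ leaves }x}\theta_e-\sum_{e\text{ enters }x}(\theta_e+\kappa\ell_e)=d_x ,
\]
where $d_x\in\RR/2\pi\ZZ$ depends only on the arguments of the $t\alpha_m$. (If $\gamma$ is a circle, insert a bivalent vertex.)

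Since $\gamma$ is connected, the system can be solved for the $\theta_e$ if and only if $\kappa\ell=-\sum_xd_x$ modulo $2\pi$. This determines $\kappa$. Apart from the gluing regions, different pieces lie over disjoint parts of $\partial\Delta$, so $L'$ is embedded. The other claims were proved piece by piece.
\end{proof}

\section{The special Lagrangian}\label{s:perturb}

Transport $L'$ along the family $F_s$, using Lemma \ref{l:transport}. By Lemma \ref{l:model} the vector field is negligible. We obtain a moderate Lagrangian $L''\subset M_t^\lambda$ that is negligibly close to $L'$.

The volume form $\Omega$ of $M_t^\lambda$ is determined by
\[
d\hat F_1\wedge\Omega=\frac{\xi_m^{-1}\Omega_T}{1+|a|},
\]
where we read $a=0$ over $U_0$. Write $\Omega|_{L''}=\varpi e^{i\theta}\operatorname{vol}$ with $\varpi=|\Omega|$, suitably normalized. Lemmas \ref{l:moderate} and \ref{l:model} show that $\Omega/\varpi$ and $d\log\varpi$ are moderate, and that
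\begin{equation}\label{e:weight}
\lambda^{-N}\le(1+|a|)\,\varpi\le\lambda^N .
\end{equation}
Replacing $\hat F_1$ by the reference equation changes $\Omega/\varpi$ and $\log\varpi$ negligibly. By Proposition \ref{p:assemble}, $\theta-\theta_\kappa$ is therefore negligible modulo $\pi$. We orient $L''$ so that $\theta$ is negligibly close to a constant.

\subsection{The linear estimate}
Let $\shL u=\varpi^{-1}\operatorname{div}(\varpi\nabla u)$ on $L''$. Its coefficients are moderate. By \eqref{e:weight}, however, $\varpi$ is exponentially small near the cores of the solid tori.

\begin{lemma}\label{l:linear}
If $\shL u=f$, then $\osc u\le\lambda^N\|f\|_{C^0}$.
\end{lemma}

\begin{proof}
We first construct a barrier on each solid torus. On $\{y\le2\}\subset L'$, with the reference volume form, $\varpi\operatorname{vol}$ is a constant multiple of $dy$ times Haar measure. So on functions of $y$ the corresponding operator is $\partial_y(|\nabla y|^2\partial_y)$. The function
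\[
b(y)=\int_y^2\frac{y\,dy}{|\nabla y|^2}
\]
is mapped to $-1$. It is smooth at $y=0$, because $y$ is a smooth function of $|Z_1|^2$ with non-zero derivative.

The quotient $\pi^{-1}(W)/T_e$ has coordinates $(\log w,\log X_m^{-1})$. In them its metric is $(\Hess G_\lambda|_W)^{-1}$, which is bounded above. The curve \eqref{e:cap} has bounded Euclidean speed with respect to $\log y$ for $y\le2$. Hence $|\nabla\log y|\ge c'$. Since $b$ is the integral of $|\nabla\log y|^{-1}$ with respect to arc length, we get $0\le b\le\lambda^N$. By interior elliptic estimates, $b$ is moderate on $\{y\le\frac32\}$. After transport to $L''$, it therefore satisfies $\shL b\le-\frac12$ on $\{y\le1\}$.

Let $L_0$ be the complement of the regions $\{y<1\}$. It is connected. The maximum principle, applied to $\pm u-2\|f\|_{C^0}b$, gives
\[
\osc u\le\osc_{L_0}u+\lambda^N\|f\|_{C^0}.
\]
Outside the regions $\{y<\frac12\}$, the function $a$ is bounded, since $|a||f_0|=|\xi_m^{-1}|$ on $L'$ and $|f_0|\ge c'$. So $\varpi\ge\lambda^{-N}$ there. Apply the interior gradient estimate and the Poincar\'e inequality on balls of radius $\lambda^{-N}$, and integrate along paths in $L_0$. This gives
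\[
\osc_{L_0}u\le\lambda^N\Big(\Big(\int\varpi|\nabla u|^2\Big)^{1/2}+\|f\|_{C^0}\Big).
\]
Finally, integration by parts gives
\[
\int\varpi|\nabla u|^2=-\int\varpi f\,(u-\min u)\le\lambda^N\|f\|_{C^0}\osc u .
\]
The three inequalities together prove the lemma.
\end{proof}

\subsection{The perturbation}

\begin{proposition}\label{p:special}
For large $\lambda$, the Lagrangian $L''$ is Hamiltonian isotopic in $M^\lambda_t$ to an embedded special Lagrangian $\Lsp$. The distance between the two, in any fixed $C^k$-norm, is $O(\lambda^{-N})$ for every $N$.
\end{proposition}

\begin{proof}
After lengths are multiplied by a power of $\lambda$, the pair $(M_t^\lambda,L'')$ has bounded geometry near $L''$, up to any fixed order. The normal exponential map and Moser's argument then give a Weinstein neighbourhood of radius $\lambda^{-N}$. Its fibres are orthogonal to $L''$, and it has polynomial bounds up to that order.

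Let $\Theta(u)$ be the phase of the graph of $du$. The variation of $\Omega|_{L''}$ in the direction $J\nabla u$ is
\[
d\iota_{J\nabla u}\Omega=i\operatorname{div}(\varpi e^{i\theta}\nabla u)\operatorname{vol}.
\]
So the linearization of $\Theta$ is $\shL$, up to the sign convention for graphs. The phase depends only on $\Omega/\varpi$, which is moderate. Hence $\Theta(u)=\theta\pm\shL u+\mathcal Q(u)$, where
\[
\|\mathcal Q(u)-\mathcal Q(u')\|_{C^{k,1/2}}\le\lambda^N\big(\|u\|+\|u'\|\big)\|u-u'\|
\]
on a ball of radius $\lambda^{-N}$ in $C^{k+2,1/2}$, and $\mathcal Q(0)=0$.

The map $(u,s)\mapsto\shL u-s$ is an isomorphism from $(C^{k+2,1/2}/\RR)\oplus\RR$ to $C^{k,1/2}$. By Lemma \ref{l:linear} and Schauder estimates, its inverse has norm at most $\lambda^N$. Since $\theta$ is negligibly close to a constant, the contraction principle gives a solution of $\Theta(u)=\text{const}$ whose norm is smaller than every power of $1/\lambda$. It is smooth by elliptic regularity. The graphs of $s\,du$, $0\le s\le1$, form an exact isotopy of embedded Lagrangians.
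\end{proof}

The following computation was used for Corollary \ref{c:quintic}. It is a special case, to leading order, of the period formula of Ruddat and Siebert \cite{RS}.

\begin{lemma}\label{l:period}
We have $\int_{\Lsp}\Omega_t=\pm(2\pi i)^{n-1}(1+i\kappa)\ell+o(1)$. For each line of Lemma \ref{l:lines}, $e^{-(1+i\kappa)\ell}=t^5\alpha_{m_0}\cdots\alpha_{m_4}$. In particular $(1+i\kappa)\ell$ is the same for all these lines.
\end{lemma}

\begin{proof}
Up to negligible errors we may integrate \eqref{e:res} over $L'$. Cylinders and solid tori contribute $(2\pi i)^{n-1}\int\vartheta$. The two-form in \eqref{e:pants} has the primitive
\[
\kappa(u_1du_2-u_2du_1)+u_1d\tilde q_2-u_2d\tilde q_1,
\]
which vanishes over the vertex. By Stokes' theorem, $P$ contributes the same as its three cylinders continued up to the vertex. The signs agree because the phase is constant.

For a line, put $\mathfrak z=\prod_iX_{m_i}=t^5\prod_i\alpha_{m_i}$. For $j=1,\dots,4$ let $y_j=X_{m_j}X_{m_0}^{b_j}$. Here $b_j$ is chosen locally to make the exponent tangent to the facet over $U_0$, and $b_j=-1$ on the $j$-th solid torus. Then $\vartheta=d\log y_j$ on the $j$-th leg, and $y_1y_2y_3y_4=\mathfrak z$ on $Y^\circ$.

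Say that legs $1,2$ meet at $x$ and legs $3,4$ meet at $x'$. On the middle edge, oriented from $x$ to $x'$, we have $\vartheta=d\log(y_3y_4)$. Let $\mu,\mu'$ be the values of $y_3y_4$ on the middle cylinder over $x,x'$. Let $\mu_j$ be the value of $y_j$ on the $j$-th cylinder over its trivalent vertex. By \eqref{e:balance},
\[
\mu_1\mu_2\mu=-\mathfrak z,\qquad \mu_3\mu_4\,\mathfrak z/\mu'=-\mathfrak z .
\]
Since $y_j=-1$ at the $j$-th end, we get $e^{(1+i\kappa)\ell}=\mu'/(\mu\,\mu_1\mu_2\mu_3\mu_4)=1/\mathfrak z$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{t:main}}
Choose $\epsilon'<\epsilon/10$ such that distinct components of $\shA^+$ are more than $10\epsilon'$ apart, and more than $10\epsilon'$ from $\gamma$ unless they meet it. Take $U\subset W_{\epsilon'}(\gamma)$. Take $\eta$ as in Section \ref{ss:nbhd}, and small enough for Step 2 below. Given small $t$, put $\lambda=\log(1/|t|)/K$.

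Proposition \ref{p:special} gives $\Lsp\subset M_t^\lambda$. Matching monomials identifies $M_t^\lambda$ with $M_t$ and $\omega$ with a form $\omega_t$ as in (3). The moment image of $\Lsp$ lies in $U$ and comes close to every point of $\gamma$. It remains to carry the Lagrangian to $(M_t,\omega)$. We do so along the path
\[
(G_\lambda,t)\longrightarrow(G_\lambda,t')\longrightarrow(G,t')\longrightarrow(G,t),
\]
where $t'$ is a very small positive multiple of $t$, to be chosen after $\lambda$.

\smallskip
\emph{Step 1: decreasing the parameter.} For each $t''$ on the segment from $t$ to $t'$, we define a Lagrangian $L'_{t''}$ in the corresponding model hypersurface. Away from the solid tori, we keep $L'$ fixed in the action-angle coordinates of Lemma \ref{l:fibration}. Near the ends we use \eqref{e:cap} with the same $\kappa$. Over a segment on which $-4c<\psi<-3c$, we join the two by interpolating $\arg w$. This is a smooth family of Lagrangians with $L'_t=L'$.

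Every loop can be pushed out of the solid tori and the interpolation regions. There the family moves only in the direction $m$, with $q$ fixed and $\langle m,q\rangle$ constant. So every loop sweeps out zero area.

By Lemmas \ref{l:transport} and \ref{l:model}, transport along $F_s$ takes $L'_{t''}$ to a Lagrangian $L''_{t''}\subset M^\lambda_{t''}$. It moves points by $O(\lambda^{-N})$ for every $N$, so $\pi(L''_{t''})\subset W_{\epsilon'}(\gamma)$. Parallel transport also sweeps out zero area. Hence, if we transport all the $L''_{t''}$ along the pencil to $M_t^\lambda$, we obtain an exact Lagrangian isotopy. The transport of $L''_{t'}$ is thus Hamiltonian isotopic to $L''$, and so to $\Lsp$.

\smallskip
\emph{Step 2: changing the potential.} Apply Lemma \ref{l:pencil} to $G^\mu=(1-\mu)G+\mu G_\lambda$. Over $\Ds$, up to a unit,
\[
g_\mu=\sum_{m'\in A}\frac{\xi_{m'}}{\xi_m}\,e^{\mu\lambda(\phi_{m'}-\phi_m)} .
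\]
We claim that, over $\Ds\setminus W_{\epsilon'}(\shA^+)$, the derivative $\partial_\mu g_\mu$ vanishes wherever $g_\mu$ does.

Near a point $x\notin\shA$ with dominant exponent $m$, we have $\sum_{m'\ne m}|\xi_{m'}/\xi_m|<1$. By Lemma \ref{l:dom}, also $\phi_{m'}\le\phi_m$. So $g_\mu$ has no zeros there.

If $x\in\shA\setminus\shA^+$, then all faces of $\Ds$ through $x$ have the same set $A_\sigma=\{m,m'\}$. By the equality case of Lemma \ref{l:dom}, the sum near $x$ is $1+w_0|w_0|^{\mu\lambda}$, where $w_0=\xi_{m'}/\xi_m$. At its zeros $|w_0|=1$, so its $\mu$-derivative vanishes.

These neighbourhoods do not depend on $\eta$, and finitely many of them cover the set in question. So the claim holds for small $\eta$.

By Lemmas \ref{l:transport} and \ref{l:pencil}, the speed of transport in $\mu$ is at most
\[
C\,\frac{|t'|\,|\partial_\mu g_\mu|}{|t'|+|d\Pi|},
\]
where $C$ now depends on $\lambda$. Consider a sequence of points on these hypersurfaces, outside $\pi^{-1}(W_{\epsilon'}(\shA^+))$, along which $t'\to0$. We may assume that the points and the values of $\mu$ converge. If the limit point lies over the interior of a facet, or has $g_\mu\ne0$, then $|d\Pi|\gg|t'|$. Otherwise $\partial_\mu g_\mu\to0$ by the claim. So the speed tends to zero uniformly outside $\pi^{-1}(W_{\epsilon'}(\shA^+))$.

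Choose $t'$ so small that the moment image of a trajectory travels a total distance less than $\epsilon'$ outside $W_{\epsilon'}(\shA^+)$. By the choice of $\epsilon'$, the transport of $L''_{t'}$ to $M_{t'}$ lies over $W_{2\epsilon'}(\gamma\cup\shA_\gamma)$.

\smallskip
\emph{Step 3: increasing the parameter.} Apply Lemma \ref{l:pencil} to the constant family $G$. The speed of transport along a ray of the pencil is at most
\[
C|g|/|d\Pi|\le C|g|\,|t''g|^{-1+1/k}\le C|t''|^{-n/(n+1)},
\]
with $C$ independent of $\lambda$. So transport from $M_{t'}$ to $M_t$ moves points by $O(|t|^{1/(n+1)})$. The resulting Lagrangian $L\subset(M_t,\omega)$ satisfies (1) and (2).

Let $\varphi$ be the transport backwards along the whole path. By Step 1, $\varphi(L)$ is Hamiltonian isotopic to $\Lsp$. As complex manifolds, the hypersurfaces along the path are the $M_{t''}$, with $t''$ running along a segment and back. So $\varphi$ is smoothly isotopic to the identity. For finitely many curves, we use the same $G_\lambda$ and the same $t'$, and hence the same $\omega_t$ and $\varphi$. \qed

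\begin{remark}
In the construction of $\Lsp$, affine independence was used only in Lemma \ref{l:h}. Suppose that the sets $A_\sigma$ are merely non-empty, as for the quintic itself. Take $h=0$ and $\phi_m=\langle m,\nabla H\rangle+\log|\alpha_m|$. Then Lemma \ref{l:dom} still holds. The proof of Proposition \ref{p:special} gives a special Lagrangian lift of $\gamma$ in the smooth locus of $\{t\sum|\alpha_m|^\lambda\alpha_mz^m=1\}$, for $|t|=e^{-\lambda K}$ and $\lambda$ large.
\end{remark}

\end{document}
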